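\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Gauss words, minors, and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Gauss problem for oriented surfaces of arbitrary genus. A Gauss word comes from a curve on the closed surface of genus $g$ if and only if it has no minor in a finite list of forbidden words, and these words have $O(g^4)$ letters. We also show that the problem is decidable for each $g$ in polynomial time, of degree independent of $g$, and is NP-complete when $g$ varies.
\end{abstract}
\maketitle

\section{Introduction}

A closed curve whose self-intersections are transversal double points can be recorded by naming these points and listing the names as the curve meets them. The resulting sequence, in which every letter occurs twice, is a Gauss word. Gauss \cite{ga} observed that some such sequences, for instance $ABAB$, come from no plane curve, and he asked which ones do. For the plane this question has several answers. Among them are an algorithm of Dehn \cite{de}, a description by forbidden substructures due to Lov\'asz and Marx \cite{lm}, and an algebraic criterion of Rosenstiehl \cite{ro}.

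On other surfaces the question is well understood if the letters carry signs telling how the branches cross. A signed word determines a neighborhood of the curve, and it remains to compute its genus, see \cite{ca}, \cite{ce}. Turaev \cite{tu} extended this theory to multiple points and expressed the genus as half the rank of a matrix over the field $\FF$ of two elements. The words of Gauss carry no signs, so that for a word with $n$ distinct letters one must minimize over $2^n$ choices. We call the minimum the genus of the word. It is at most $g$ exactly when the word comes from a curve on the closed oriented surface of genus $g$.

The problem of finding the simplest surface for a given word was raised by Lins \cite{li}. It was studied in \cite{lrs}, \cite{cr}, \cite{los}, \cite{ma1}, largely for curves whose complementary regions can be colored in two colors. For such curves it leads to equations over $\FF$ that are linear for the sphere, the projective plane, and the Klein bottle, but quadratic from the torus on \cite{los}. We know of no earlier description of the words of genus $\leq g$ by forbidden words, for any $g\geq 1$.

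The aim of this paper is to give such a description for all $g$. Consider the moves
\begin{equation}\label{moves}
xAyAz\mapsto x\,y^{-}z,\qquad\qquad xAyBzAuBv\mapsto x\,u\,z\,y\,v,
\end{equation}
where $A,B$ are letters, $x,y,z,u,v$ are possibly empty sequences of letters, and $y^-$ is $y$ read backwards. The words obtained from a word by these moves are its minors. The moves never increase the genus. A word is $g$-forbidden if its genus exceeds $g$ while all its proper minors have genus $\leq g$. We prove that there are only finitely many $g$-forbidden words. More precisely, the greatest number $\ell(g)$ of distinct letters in such a word satisfies
\begin{equation}\label{bounds}
\binom{2g+3}{2}\leq \ell(g)\leq 2\binom{2g+5}{4}+g .
\end{equation}
Thus, whenever a word cannot be drawn on a surface, this is already true of a minor whose length is polynomial in the genus of the surface.

The upper bound rests on a property of arbitrary systems of curves. If the genus of the system is $h$, then all its crossings, with at most $\binom{2h+3}{4}$ exceptions, admit a smoothing that preserves the genus.

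The finiteness statement is an analogue of the Kuratowski theorem for surfaces of Robertson and Seymour \cite{rs}. That theorem concerns a different order, which ignores the requirement that branches cross, and we use no results of the theory of graph minors. For systems of curves satisfying the parity condition of Gauss, finiteness without a bound is closely related to the recent well-quasi-ordering theorem of \cite{ckk} for Eulerian digraphs on a surface.

We also determine how hard it is to compute the genus. We extend the criterion of Rosenstiehl to all $g$, and we give an algorithm deciding in time $2^{O(g^2)}n^{O(1)}$ whether a word with $n$ letters has genus $\leq g$. If $g$ is a part of the input, then the problem is NP-complete. The corresponding facts for graphs are due to Mohar \cite{mo} and Thomassen \cite{th}.

The main proof is linear algebra, in the setting of Bouchet's isotropic systems \cite{bo}. We show that the genus, as a function of the signs, is governed by a family of submodular functions. This allows us to attach to the crossings vectors satisfying few linear relations. Each exceptional crossing then yields four relations that have only this crossing in common, and a dimension count finishes the proof. The use of generic vectors and their tensor products to bound the number of indispensable elements goes back to Lov\'asz \cite{lo} and to Kratsch and Wahlstr\"om \cite{kw}. Related statements on preserving two connectivities in a minor, with exponential bounds, are in \cite{cw}, \cite{leo}.

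In what follows surfaces are oriented, the projective plane in Section \ref{lower} being the only exception. Homology is taken with coefficients in $\FF$.

\section{Diagrams and minors}

\subsection{Diagrams}
A {\it diagram} is a finite graph in which every vertex has four {\it flags} (half-edges), divided into two pairs. The flags in a pair are {\it opposite}. The graph may be disconnected and may have loops and multiple edges. We also allow components that are circles without vertices, and count them as edges. Leaving each vertex along the flag opposite to the flag of arrival, we split a diagram into closed paths called its {\it strands}.

Writing a Gauss word around a circle and identifying equal letters, we obtain a diagram with one strand. Every diagram with one strand arises in this way, from a word unique up to renaming of letters, circular permutations, and reversal. Accordingly, by a {\it word} we mean a diagram with one strand, and by its {\it letters} we mean the vertices. Two letters $A,B$ are {\it interlaced} if they appear in the cyclic order $ABAB$.

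\subsection{States and genus}
A {\it realization} of a diagram $\Gamma$ on a 2-manifold is an embedding in which the two pairs of opposite flags alternate around each vertex. A realization of a word is the same thing as a generic curve with this Gauss word.

There are two cyclic orders on the flags at a vertex in which the pairs alternate, each being the reverse of the other. A {\it state} $s$ of $\Gamma$ is a choice of one of them at every vertex. Thickening the vertices to disks and the edges to bands, we obtain from $s$ a compact surface $U_s\supset\Gamma$. Let $g(s)$ be the sum of the genera of its components. The {\it genus} of $\Gamma$ is
$$g(\Gamma)=\min_s g(s).$$
A regular neighborhood of any realization on a surface is one of the $U_s$, and $U_s$ embeds in the closed connected surface of genus $g$ if and only if $g(s)\leq g$. Hence $\Gamma$ can be realized on this surface if and only if $g(\Gamma)\leq g$.

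\subsection{Smoothing and doubling}
To {\it smooth} a vertex is to delete it and join its flags in two pairs of non-opposite flags. This can be done in two ways. A {\it minor} of $\Gamma$ is a diagram obtained by smoothing some of the vertices, cf.\ \cite{ma2}. A smoothing can be performed in any realization, inside a small disk. Therefore the genus of a minor of $\Gamma$ is at most $g(\Gamma)$.

We shall often use the following observation. If two distinct closed paths meet at a 4-valent vertex, then joining the four flags there in either of the two other ways merges them into one closed path.

To {\it double} a vertex $v$, choose two non-opposite flags at $v$ and pinch them together near $v$, creating a new crossing. The chosen flags are adjacent in every realization, so that the doubling can be performed in any realization, inside a small disk. It is undone by a smoothing. Hence doubling preserves the genus.

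\begin{lemma}\label{double}
A connected diagram with $n$ vertices has at most $n+1$ strands. It can be transformed into a word of the same genus by at most $n$ doublings.
\end{lemma}

\begin{proof}
View the strands as nodes and the vertices as edges joining the strands that cross there. This graph is connected, which gives the first claim. As long as there are several strands, two of them cross at some vertex, and doubling this vertex merges them.
\end{proof}

\begin{lemma}\label{wordminor}
A word $w'$ is a minor of a word $w$ if and only if it is obtained from $w$ by a sequence of moves \eqref{moves}.
\end{lemma}

\begin{proof}
Orient the strand of $w$. One smoothing at a letter respects the orientation and splits the strand in two. The other smoothing is the first move. The second move consists of the oriented smoothings at two interlaced letters. So the moves produce minors.

Conversely, let $w'$ be obtained by smoothing a non-empty set $T$ of letters. If one of these smoothings does not respect the orientation, we perform it first. Otherwise pick $A\in T$. If no letter of $T$ were interlaced with $A$, the two strands created at $A$ would never be joined again. So some $B\in T$ is interlaced with $A$, and we smooth $A$ and $B$ first. In both cases we have applied a move, and we conclude by induction on $|T|$.
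\end{proof}

\subsection{Main theorems}
A word of genus $>g$ has a $g$-forbidden minor: among the words that are its minors and have genus $>g$, take one with the fewest letters. Thus a word has genus $\leq g$ if and only if it has no $g$-forbidden minor.

\begin{theor}\label{main}
For every $g\geq 0$, the set of $g$-forbidden words is finite. The greatest number $\ell(g)$ of letters in such a word satisfies \eqref{bounds}.
\end{theor}

A vertex of a diagram is {\it critical} if both smoothings at this vertex decrease the genus.

\begin{theor}\label{crit}
A diagram of genus $h$ has at most $\binom{2h+3}{4}$ critical vertices.
\end{theor}

Both theorems will be proven in Section \ref{forbidden}.

\subsection{Example}
The diagram formed by two strands crossing once has genus $1$, and its vertex is critical. Doubling this vertex gives the word $ABAB$. The moves \eqref{moves} transform it into $AA$ or into the empty word, so that $ABAB$ is $0$-forbidden.

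\section{Intersection forms}\label{forms}

\subsection{Cycles}
Let $\Gamma$ be a diagram with vertex set $V$, and let $n=|V|$. An element $x$ of $H=H_1(\Gamma)$ is a set of edges containing an even number of flags at each vertex.

For $v\in V$, let $K_v$ be the space of even subsets of the four flags at $v$, taken modulo the set of all four flags. This is a plane over $\FF$. Its three non-zero vectors are the three ways to pair the flags: the pairing $c_v$ of opposite flags and the two smoothings $a_v,b_v$. The parity of the intersection of subsets is a non-degenerate alternating form on $K_v$. Let $\langle\,,\rangle$ be the orthogonal sum of these forms on $K=\bigoplus_v K_v$. For $Z\subset V$, set $K_Z=\bigoplus_{v\in Z}K_v$ and denote the projection of $p\in K$ to $K_Z$ by $p_Z$. Recording the flags of a cycle at each vertex, we obtain a linear map $\pi:H\to K$. The next lemma goes back to \cite{bo}.

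\begin{lemma}\label{lagr}
The space $L=\pi(H)$ satisfies $L^\perp=L$.
\end{lemma}

\begin{proof}
The number $\langle\pi x,\pi y\rangle$ counts the flags common to $x$ and $y$. It is even since every edge has $0$ or $2$ flags. If $\Gamma$ has $c$ components, then $\dim H=n+c$, and $\Ker\pi$ consists of the unions of components. Hence $\dim L=n=(\dim K)/2$.
\end{proof}

\subsection{Change of state}
For a state $s$, the intersection form of $U_s$ is an alternating form on $H=H_1(U_s)$ of rank $2g(s)$. Fix a state and denote its form by $Q$. For $Z\subset V$, set
\begin{equation}\label{QZ}
Q_Z(x,y)=Q(x,y)+\langle(\pi x)_Z,\pi y\rangle .
\end{equation}
For $a\in K$, set $H_a=\{x\in H\mid \langle a,\pi x\rangle=0\}$.

\begin{lemma}\label{flip}
(i) The state obtained from the fixed one by reversing the cyclic orders at the vertices of $Z$ has intersection form $Q_Z$. Thus $2g(\Gamma)=\min_Z\rank Q_Z$.

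(ii) Let $\Gamma_a$ be obtained from $\Gamma$ by a smoothing $a\in\{a_v,b_v\}$. Then $H_1(\Gamma_a)=H_a$, and the forms of the states of $\Gamma_a$ are the restrictions of the forms $Q_Z$ to $H_a$.
\end{lemma}

\begin{proof}
Reversing the order at $v$ amounts to cutting the disk at $v$ from its four bands and regluing it with a half-twist on each band. Represent $x$ and $y$ by transversal 1-manifolds passing once along the bands of their edges. At a flag common to $x$ and $y$, the half-twist exchanges the two arcs, and reconnecting them creates one intersection point. The other flags create none. So the form changes by $\langle(\pi x)_{\{v\}},\pi y\rangle$. This proves (i).

The cycles of $\Gamma_a$ are the cycles of $\Gamma$ whose flags at $v$ form a union of pairs of $a$. This means that the component of $\pi x$ at $v$ is $0$ or $a$, that is, $x\in H_a$. Perform the smoothing inside $U_s$. A regular neighborhood of $\Gamma_a$ in $U_s$ is then the surface of the state induced by $s$, and all states of $\Gamma_a$ arise in this way. This proves (ii).
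\end{proof}

Restriction to a subspace of codimension $\leq1$ lowers the rank of a form by at most $2$. Therefore a smoothing lowers the genus by at most $1$.

\subsection{A criterion of Rosenstiehl type}
Let $\Gamma$ be a word. Let $h_0\in H$ be the set of all edges and let $h_A$ be the loop between the two occurrences of a letter $A$. We have $\pi h_0=0$. The vector $\pi h_A$ has component $a_A$ or $b_A$ at $A$, component $c_B$ at each $B$ interlaced with $A$, and no other non-zero components. Hence $\langle c_B,\pi h_A\rangle=1$ only for $A=B$, and $\{h_i\}_{i\in V\cup\{0\}}$ is a basis of $H$. Explicit formulas for the intersection numbers of such loops are given in \cite{ce}, \cite{tu}.

Introduce an unknown $z_A\in\FF$ for each letter. Let $C$ be the matrix obtained from $(Q(h_i,h_j))$ by adding $z_A+z_B$ to the entry $(A,B)$ whenever $A$ and $B$ are interlaced. By Formula \ref{QZ}, this is the matrix of $Q_Z$ for $Z=\{A\mid z_A=1\}$. We denote submatrices of $C$ by their sets of rows and columns.

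\begin{theor}\label{rosen}
A word has genus $\leq g$ if and only if there are a set $P\subset V\cup\{0\}$ with $|P|\leq 2g$ and values of $z_A$ for $A\in P\cap V$ such that $C_{PP}$ is invertible and the equations
$$C_{ij}=C_{iP}\,C_{PP}^{-1}\,C_{Pj}\qquad (i,j\notin P)$$
have a common solution. Each of these equations involves at most two unknowns.
\end{theor}

\begin{proof}
A symmetric matrix of rank $\rho$ has an invertible principal submatrix of size $\rho$. If $C_{PP}$ is invertible, the equations say that its Schur complement vanishes, that is, $\rank C=|P|$. Once the values on $P$ are fixed, the equation with indices $i,j$ involves no unknowns other than $z_i$ and $z_j$.
\end{proof}

A system of equations over $\FF$ in two unknowns each is an instance of 2-satisfiability and can be solved in polynomial time. For $g=0$ the set $P$ is empty, and we recover the criterion of \cite{ro} in homological form.

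\section{Minimal ranks}\label{algebra}

\subsection{Preliminaries}
This section is purely algebraic. We use only that $K$ is an orthogonal sum of $n$ symplectic planes $K_v$ over $\FF$ with bases $a_v,b_v$, that $H$ is finite dimensional, that $L=\pi(H)$ equals $L^\perp$, and that $Q$ is an alternating form on $H$. Set $r=\rank Q$ and $\overline Z=V-Z$. Since $L$ is isotropic,
\begin{equation}\label{compl}
Q_{\overline Z}=Q_Z .
\end{equation}
A set $Z\subset V$ is {\it optimal} if it minimizes $\rank Q_Z$. A non-zero vector $a\in K_v$ is {\it essential} if the restriction of some $Q_Z$ to $H_a$ has rank smaller than this minimum.

\begin{theor}\label{quartic}
If the empty set is optimal, then there are at most $\binom{r+3}{4}$ elements $v\in V$ for which both $a_v$ and $b_v$ are essential.
\end{theor}

We deduce this theorem from three lemmas. Let $N_Z\subset H$ be the radical of $Q_Z$. Set $N=N_\emptyset$ and $J=\pi(N)$. Since $N$ has codimension $r$ in $H$,
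\begin{equation}\label{dimJ}
J\subset L\subset J^\perp,\qquad \dim J\geq n-r .
\end{equation}
For a subspace $M\subset K$ and a set $Y\subset V$, put
$$M(Y)=M\cap K_Y,\qquad \varphi_M(Y)=|Y|-\dim M(Y).$$
We have $M(X)\cap M(Y)=M(X\cap Y)$ and $M(X)+M(Y)\subset M(X\cup Y)$. Hence $\varphi_M$ is submodular:
$$\varphi_M(X\cup Y)+\varphi_M(X\cap Y)\leq\varphi_M(X)+\varphi_M(Y).$$

\subsection{Comparison of ranks}
In the next lemma no set is assumed to be optimal.

\begin{lemma}\label{key}
Let $Z\subset V$ and $M=J+J^\perp(Z)$. Then for all $Y\subset V$,
$$\rank Q_Y-\rank Q_Z\leq 2\varphi_M(Y)-2\varphi_M(Z).$$
\end{lemma}

\begin{proof}
Since $J\subset J^\perp$, we have
$$M^\perp=J^\perp\cap(J^\perp\cap K_Z)^\perp=J^\perp\cap(J+K_{\overline Z})=J+J^\perp(\overline Z).$$
Let $T$ be the space of triples $(x,p,q)\in H\oplus M\oplus M^\perp$ such that
$$\pi x=p+q\qquad\text{and}\qquad Q(x,y)=\langle p,\pi y\rangle\ \text{ for all } y\in H.$$
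Taking the classes of $p$ and $q$, we obtain a linear map
$$\psi_Y:T\to M/M(Y)\oplus M^\perp/M^\perp(\overline Y).$$
The second summand is isomorphic to the projection of $M^\perp$ to $K_Y$. The orthogonal complement of this projection in $K_Y$ is $M(Y)$. So the second summand has dimension $2|Y|-\dim M(Y)$, and the target of $\psi_Y$ has dimension $\dim M+2\varphi_M(Y)$.

If $(x,p,q)\in\Ker\psi_Y$, then $p=(\pi x)_Y$ and $q=(\pi x)_{\overline Y}$. Such a triple is determined by $x$, and $x\in N_Y$. Therefore
\begin{equation}\label{null}
\dim N_Y\geq\dim\Ker\psi_Y\geq \dim T-\dim M-2\varphi_M(Y).
\end{equation}
It remains to show that for $Y=Z$ both inequalities are equalities.

Let $x\in N_Z$ and set $p=(\pi x)_Z$, $q=(\pi x)_{\overline Z}$. Then $Q(x,y)=\langle p,\pi y\rangle$ for all $y$. Taking $y\in N$, we see that $p\in J^\perp$. Hence also $q=\pi x+p\in J^\perp$. Thus $p\in M(Z)$ and $q\in M^\perp(\overline Z)$, so that $(x,p,q)\in\Ker\psi_Z$. This gives the first equality.

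For any $p,q\in J$, there is $x\in N$ with $\pi x=p+q$. The triple $(x,p,q)$ lies in $T$, since both $Q(x,y)$ and $\langle p,\pi y\rangle$ vanish for all $y$. As $M=J+M(Z)$ and $M^\perp=J+M^\perp(\overline Z)$, the map $\psi_Z$ is onto. This gives the second equality.
\end{proof}

\subsection{Generic vectors}
Set $W=K/J^\perp$, so that $\dim W=\dim J\geq n-r$. Denote the image of $p\in K$ in $W$ by $[p]$ and the image of $K_Y$ by $W_Y$. Let $F$ be the field of rational functions over $\FF$ in $2n$ independent variables $\lambda_v,\mu_v$. Set
$$t_v=\lambda_v[a_v]+\mu_v[b_v]\in W\otimes F.$$

\begin{lemma}\label{span}
If $Z$ is optimal, then the vectors $\{t_v\}_{v\in Z}$ span $W_Z\otimes F$.
\end{lemma}

\begin{proof}
Let $M$ be as in Lemma \ref{key} and let $Y\subset Z$. Since $J^\perp(Z)\subset M\subset J^\perp$, we have $M(Y)=J^\perp(Y)$. This is the kernel of the projection $K_Y\to W_Y$, whence $\varphi_M(Y)=\dim W_Y-|Y|$. By Lemma \ref{key} and the optimality of $Z$, we have $\varphi_M(Y)\geq\varphi_M(Z)$. In other words,
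$$\dim W_Y+|Z-Y|\geq\dim W_Z\qquad\text{for all } Y\subset Z.$$

We now use Rado's theorem in its defect form \cite{ra}, \cite{pe}. It says that one can select $d$ linearly independent vectors from distinct members of a finite family $\{A_v\}_{v\in Z}$ of finite sets of vectors provided
$$\rank\Big(\bigcup_{v\in Y}A_v\Big)+|Z-Y|\geq d\qquad\text{for all } Y\subset Z.$$
Apply it to $A_v=\{[a_v],[b_v]\}$ and $d=\dim W_Z$. We conclude that the vectors $\{t_v\}_{v\in Z}$ have rank $d$ for some values of the variables in $\FF$. So one of the $d\times d$ minors of their matrix is a non-zero polynomial, and they have rank $d$ over $F$.
\end{proof}

\begin{lemma}\label{two}
If $a\in K_v$ is essential, then there are disjoint optimal sets $Z_1,Z_2\subset V-\{v\}$ such that $[a]\in W_{Z_1}\cap W_{Z_2}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the minimal rank and let $Z$ be such that $Q_Z|_{H_a}$ has rank $<\rho$. Set $Z_1=Z-\{v\}$ and $Z_2=\overline Z-\{v\}$. For $x\in H_a$, the component of $\pi x$ at $v$ is $0$ or $a$. Hence the restriction of $Q_Z$ to $H_a$ does not depend on whether $v$ belongs to $Z$. By Formula \ref{compl}, the forms $Q_Z,Q_{Z_1},Q_{Z_2}$ all agree on $H_a$.

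Fix $i\in\{1,2\}$. Ranks of alternating forms are even, so that $Q_{Z_i}|_{H_a}$ has rank $\leq\rho-2$. Therefore $\rank Q_{Z_i}\leq\rho$ and $Z_i$ is optimal. Moreover, $N_{Z_i}\subset H_a$, for otherwise $H=H_a+N_{Z_i}$ and restriction to $H_a$ would preserve the rank. The functional $y\mapsto\langle a,\pi y\rangle$ thus vanishes on the radical of $Q_{Z_i}$, and so equals $y\mapsto Q_{Z_i}(x,y)$ for some $x\in H$. For $y\in N$, this gives $\langle a,\pi y\rangle=\langle(\pi x)_{Z_i},\pi y\rangle$. Hence $a+(\pi x)_{Z_i}\in J^\perp$ and $[a]\in W_{Z_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{quartic}}
Consider the space of relations
$$R=\Big\{\gamma\in F^V\ \Big|\ \sum_{u\in V}\gamma_u t_u=0\Big\}.$$
By Formula \ref{compl}, the set $V$ is optimal. By Lemma \ref{span}, the vectors $t_u$ span $W\otimes F$. Therefore $\dim R=n-\dim W\leq r$.

Multiply the elements of $F^V$ coordinatewise and let $R^4\subset F^V$ be the span of all products of four elements of $R$. It is spanned by the monomials of degree $4$ in a basis of $R$, so that $\dim R^4\leq\binom{r+3}{4}$. Let $\{e_v\}$ be the standard basis of $F^V$. It suffices to show that $e_v\in R^4$ whenever $a_v$ and $b_v$ are both essential.

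By Lemmas \ref{span} and \ref{two}, there are $\alpha^1,\alpha^2\in F^V$ with disjoint supports, not containing $v$, such that $[a_v]=\sum_u\alpha^i_u t_u$ for $i=1,2$. Similarly, there are $\beta^1,\beta^2\in F^V$ with disjoint supports, not containing $v$, such that $[b_v]=\sum_u\beta^j_u t_u$ for $j=1,2$. By the definition of $t_v$, the four vectors
$$\gamma^{ij}=e_v-\lambda_v\alpha^i-\mu_v\beta^j\qquad(i,j=1,2)$$
lie in $R$. All of them have coordinate $1$ at $v$. For $u\neq v$, we can choose $i$ with $\alpha^i_u=0$ and $j$ with $\beta^j_u=0$, and then $\gamma^{ij}_u=0$. Hence
$$\gamma^{11}\gamma^{12}\gamma^{21}\gamma^{22}=e_v .$$
This proves the theorem. \qed

\section{Forbidden words}\label{forbidden}

\subsection{Proof of Theorem \ref{crit}}
Choose a state of genus $h$ as the fixed state in Section \ref{forms}. Then $r=2h$ and, by Lemma \ref{flip} (i), the empty set is optimal. By Lemma \ref{flip} (ii), a vertex $v$ is critical if and only if $a_v$ and $b_v$ are essential. It remains to apply Lemma \ref{lagr} and Theorem \ref{quartic}. \qed

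\subsection{The upper bound}
Let $w$ be a word of genus $>g$ and set $h=g+1$. Among the diagrams that are minors of $w$ and have genus $\geq h$, choose a diagram $\Gamma$ with the least number $m$ of vertices. Clearly $m\geq1$. Every smoothing of $\Gamma$ has genus $<h$. Since a smoothing lowers the genus by at most $1$, we have $g(\Gamma)=h$ and all vertices of $\Gamma$ are critical. By Theorem \ref{crit},
$$m\leq\binom{2g+5}{4}.$$

The diagram $\Gamma$ may have several strands. We view them as closed paths in $w$ partitioning its edges. Suppose that one of them is a circle without vertices of $\Gamma$. As $w$ is connected, this circle meets another strand at a vertex of $w$, necessarily a smoothed one. Changing the smoothing there, we absorb the circle into an edge of the other strand and leave $\Gamma$ otherwise unchanged. So we can assume that $\Gamma$ has no such circles. Each component of $\Gamma$ then contains a critical vertex, and so has positive genus, the genus being additive over components. Thus $\Gamma$ has at most $h$ components and, by Lemma \ref{double}, at most $m+h$ strands.

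We claim that if a minor of $w$ has several strands, then two distinct strands meet at a smoothed vertex. Otherwise any two opposite flags of $w$ would belong to the same strand of the minor. The unique strand of $w$ would then stay within the edges of one strand of the minor, which is impossible.

Restoring such a smoothed vertex merges two strands, adds one vertex, and does not decrease the genus. After at most $m+h-1$ such steps, $\Gamma$ becomes a word $w'$ of genus $>g$ with at most $2m+g$ letters. By Lemma \ref{wordminor}, it is obtained from $w$ by the moves \eqref{moves}. If $w$ is $g$-forbidden, then $w'=w$. This proves the upper bound in \eqref{bounds} and the finiteness claim of Theorem \ref{main}.

\subsection{The lower bound}\label{lower}
We use the projective plane, which is known to contain graphs of large orientable genus, see \cite{fh}. Set $h=g+1$ and take $2h+1$ lines in general position in $\RP$. They are the strands of a connected diagram $\Lambda$ with $\binom{2h+1}{2}$ vertices. In every state of $\Lambda$, two distinct lines have intersection number $1$. The intersection matrix of $2h$ of the lines has zeros on the diagonal and ones elsewhere, and its square over $\FF$ is the identity. Hence $g(\Lambda)\geq h$.

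At a vertex $p$ there are two pairs of opposite sectors. For each pair, choose an auxiliary line running through $p$ in these sectors and containing no other vertex. Surround the vertices by small disjoint disks $D_p$, each missing the auxiliary lines of the other vertices. Applying Lemma \ref{double} inside these disks, we obtain a word $w$ of genus $\geq h$.

Let a word $w'$ be a minor of $w$ with fewer than $\binom{2h+1}{2}$ letters. Realize it on $\RP$ by smoothing inside the disks. Some disk $D_p$ contains no vertex of $w'$, and therefore meets $w'$ along two disjoint arcs. One of the auxiliary lines through $p$ can be deformed within $D_p$ so as to miss these arcs. It then crosses $w'$ in $2h-1$ points, one on each line of $\Lambda$ not passing through $p$. Cutting $\RP$ along it, we obtain a disk. Orient this disk and attach $2h-1$ bands, compatibly with the orientation, to reconnect the cut edges. This realizes $w'$ on a surface with first Betti number $2h-1$. Hence $g(w')\leq h-1=g$.

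Thus any $g$-forbidden minor of $w$ has at least $\binom{2g+3}{2}$ letters. This completes the proof of Theorem \ref{main}. \qed

\subsection{Remarks}
1. Theorem \ref{main} reduces the list of $g$-forbidden words to a finite search. We have not carried out this search, even for the torus.

2. The argument of Section \ref{lower} shows that $g(\Lambda)=h$ and that all $\binom{2h+1}{2}$ vertices of $\Lambda$ are critical. We do not know whether the exponent $4$ in Theorems \ref{main} and \ref{crit} can be lowered to $2$.

3. The states of the medial diagram of an orientable ribbon graph correspond to its partial duals, and the smoothings correspond to deletion and contraction of edges. So Theorem \ref{crit} bounds by $\binom{2g+5}{4}$ the number of edges in an orientable excluded minor for the property of having a partial dual of genus $\leq g$. For $g=0$ the excluded minors were found by Moffatt \cite{mf}.

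4. Our arguments do not cover non-orientable surfaces, nor the crossings of multiplicity $\geq3$ studied in \cite{tu}.

\section{Computing the genus}

\subsection{Bounded genus}
Lemma \ref{key} improves any state of small genus to a state of minimal genus. We combine this with the method of iterative compression of \cite{rsv}.

\begin{theor}\label{fpt}
There is an algorithm which, given a diagram $\Gamma$ with $n$ vertices and an integer $g\geq0$, either finds a state of minimal genus or correctly reports that $g(\Gamma)>g$. It runs in time $2^{O(g^2)}n^{O(1)}$.
\end{theor}

\begin{proof}
Smooth the vertices one at a time in an arbitrary way, obtaining diagrams $\Gamma=\Gamma_n,\Gamma_{n-1},\dots,\Gamma_0$. The last one has a unique state, of genus $0$. Suppose that we know a state of $\Gamma_{i-1}$ of minimal genus. If this genus exceeds $g$, then $g(\Gamma)>g$ and we stop. Otherwise extend the state to $\Gamma_i$ in either way. By Lemma \ref{flip} (ii), the form $Q$ of the extended state has rank $r\leq 2g+2$.

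Apply Section \ref{algebra} to $\Gamma_i$ and $Q$. By Formula \ref{dimJ}, we have $\dim (J^\perp/J)\leq2r$. So there are at most $2^{4r^2}$ subspaces $M$ with $J\subset M\subset J^\perp$, and we can list them by listing their spanning sets. For each $M$, find a set $Y_M$ minimizing $\varphi_M$. This takes polynomial time, since the values of $\varphi_M$ are found by Gaussian elimination and an integer valued submodular function can be minimized in polynomial time \cite{gls}. If $Z$ is optimal and $M=J+J^\perp(Z)$, then $Y_M$ is optimal by Lemma \ref{key}. Comparing the ranks of the forms $Q_{Y_M}$, we therefore find a state of $\Gamma_i$ of minimal genus.
\end{proof}

\subsection{Unbounded genus}
Unless $\mathrm{P}=\mathrm{NP}$, the dependence on $g$ in Theorem \ref{fpt} cannot be made polynomial.

\begin{theor}\label{np}
The problem of deciding whether $g(w)\leq g$, for a given word $w$ and a given integer $g$, is NP-complete.
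\end{theor}

\begin{proof}
A state of genus $\leq g$ is a certificate, so that the problem lies in NP. Let $G$ be a connected simple graph with $m\geq1$ edges. Let $\beta(G)$ be the least number of monochromatic edges in a coloring of its vertices in two colors. Deciding whether $\beta(G)$ is at most a given integer is the maximum cut problem, which is NP-complete \cite{gjs}. Set $k=m+1$. We construct in polynomial time a connected diagram $\Gamma$ such that
\begin{equation}\label{cut}
k\,\beta(G)\leq g(\Gamma)\leq k\,\beta(G)+m .
\end{equation}
Then $\beta(G)\leq b$ if and only if $g(\Gamma)\leq kb+m$. By Lemma \ref{double}, we can replace $\Gamma$ by a word, and the theorem will follow.

For a vertex $u$ of $G$ of degree $d$, take a plane disk $D_u$. Draw in it $2(km+m+1)$ concentric circles and $(2k+2)d$ disjoint radial segments leading from inside the innermost circle to $\partial D_u$. Join the inner ends of the segments in consecutive pairs by disjoint arcs. Divide the segments into $d$ blocks of $2k+2$ consecutive ones, with one block for each edge at $u$, and number each block counterclockwise. For every edge $uu'$ of $G$ and every $i$, join the outer ends of the $i$-th segments of the two corresponding blocks by an abstract arc. We obtain a connected diagram $\Gamma$ whose vertices are the crossings of the circles with the segments.

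Take a coloring of $G$ with $\beta=\beta(G)$ monochromatic edges. Orient the disks of one color counterclockwise and the others clockwise. The $2k+2$ arcs of a bichromatic edge lie side by side in a single band compatible with these orientations. For a monochromatic edge, attach a separate band for each arc, again compatibly with the orientations. This realizes $\Gamma$ on a surface whose first Betti number is at most
$$(m-\beta)+(2k+2)\beta\leq 2k\beta+2m.$$
The upper bound in \eqref{cut} follows. In particular, $g(\Gamma)\leq km+m$.

Now let $s$ be a state of minimal genus. Every subgraph of $\Gamma$ thickens to a subsurface of $U_s$, whose genus we call the genus of the subgraph. The genera of disjoint subgraphs sum to at most $g(s)$. Group the circles in $D_u$ in consecutive pairs. Each pair, with the radial edges between its two circles, forms a prism graph. These $km+m+1$ prisms are disjoint, so that one of them, $P_u$, has genus $0$. A prism is 3-connected, and by Whitney's theorem \cite{wh} its embedding in the sphere is unique up to reflection. Hence the cyclic orders induced by $s$ on $P_u$ either all agree with those in the plane disk $D_u$ or are all reversed. Color $u$ accordingly.

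Let $uu'$ be a monochromatic edge. Take the arc of the inner circle of $P_u$ crossing the block of $uu'$, from its first segment to its last, and the similar arc in $P_{u'}$. These two arcs are joined by $2k+2$ disjoint paths, which follow the segments outwards in $D_u$ and inwards in $D_{u'}$. Let $\Theta_{uu'}$ be the union of the arcs and the paths. At each trivalent vertex of this graph, all three flags belong to $P_u$ or all belong to $P_{u'}$. Therefore $\Theta_{uu'}$ thickens to two oriented disks joined by $2k+2$ bands, attached in the same cyclic order to both. The boundary components of this surface correspond to the orbits of $i\mapsto i+2$ on $\mathbb Z/(2k+2)\mathbb Z$. There are two of them, and the Euler characteristic is $-2k$. So the genus of $\Theta_{uu'}$ is $k$. The graphs $\Theta_{uu'}$ of distinct edges are disjoint, and there are at least $\beta(G)$ of them. This gives the lower bound in \eqref{cut}.
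\end{proof}

\subsection{Remark}
The proof of the lower bound in \eqref{cut} applies to arbitrary cyclic orders at the vertices. Hence Formula \ref{cut} also holds for the orientable genus of $\Gamma$ as an abstract graph. The case $\beta(G)=0$ being easy to recognize, a constant factor approximation of the genus of words, or of the orientable genus of 4-valent graphs, would give one for $\beta(G)$. Under the unique games conjecture the latter is NP-hard, see \cite{kk}, \cite{moo}.

\end{document}
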